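\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem{problem}{Problem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{Non-smooth parameter dependence of the Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman kernel varies smoothly in a smooth family of strongly pseudoconvex domains. We show that this fails for weakly pseudoconvex domains: every number in $(0,1)$ is the critical H\"older exponent of the kernel for some smooth family in $\C^2$. The reason is that the Bergman kernel of the smooth worm domain, with a generic interior pole, is singular at the boundary. Thus condition A of Bell and Ligocka fails on every worm. For an arbitrary smoothly bounded pseudoconvex domain, we characterize the H\"older exponent under one-sided deformations by the Sobolev regularity of the kernel.
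\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$, let $A^2(\Omega)$ be the space of square integrable holomorphic functions and $K_\Omega(z,w)$ its reproducing kernel. We put $K_\Omega(w)=K_\Omega(w,w)$. If the domain $\Omega_t$ depends on a parameter, its kernel is written $K_t$.

\begin{definition}
Let $J\subset\R$ be an interval. Bounded domains $\Omega_t\subset\C^n$, $t\in J$, form a smooth family if there are an open set $U\subset \C^n$ and a real function $r\in C^\infty(U\times J)$ such that $\Omega_t=\{r(\cdot,t)<0\}$, $d_zr\neq0$ on $\{r=0\}$, and the projection $\{r\le 0\}\to J$ is proper.
\end{definition}

Hamilton \cite{Hamilton} and Greene-Krantz \cite{GreeneKrantz} proved that $K_t$ is a $C^\infty$ function of $t$ for every smooth family of \emph{strongly} pseudoconvex domains. For families which are only pseudoconvex, Chen \cite[Proposition 6.2]{Chen} obtained H\"older continuity of some positive order, which depends on the family and may be very small. This leaves the question whether any smoothness is really lost. We show that it is, and that no H\"older exponent is valid for all families.

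\begin{example}
Let $\mu>0$ and let $\phi:\R\to[0,\infty)$ be a $C^\infty$ convex function with $\phi^{-1}(0)=[-\mu,\mu]$. On $\C\times\C^*$ set
$$
\theta=\log|z_2|^2,\qquad \rho(z)=|z_1-e^{i\theta}|^2-1+\phi(\theta).
$$
Then $\W=\{\rho<0\}$ is the worm domain of Diederich-Forn\ae ss \cite{DFworm}. The domains
$$
\W_t=\{\rho<-t^2\},\qquad -1<t<1,
$$
form a smooth family of pseudoconvex domains, and $\W_t$ is strongly pseudoconvex for $t\ne0$ $($Lemma \ref{lm:family}$)$. Throughout the paper we write
$$
\nu=\frac{\pi}{2\mu}.
$$
\end{example}

The main theorem determines the behavior of $K_t$ for this family.

\begin{theorem}\label{th:main}
Suppose $\nu<1/2$, and let $K_t$ be the Bergman kernel of\/ $\W_t$. Consider the estimate
\begin{equation}\label{eq:holder}
K_t(w)-K_0(w)=O(|t|^\beta),\qquad t\to0.
\end{equation}
\begin{enumerate}
\item If $\beta<4\nu$, then \eqref{eq:holder} holds for every $w\in\W$.
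\item There is a countable set $E\subset\C$ such that \eqref{eq:holder} fails for every $\beta>4\nu$ and every $w\in\W$ with $w_1\notin E$.
\end{enumerate}
\end{theorem}

In particular, if $\mu>2\pi$, then for almost every $w$ the function $K_t(w)$ is not differentiable at $t=0$. The negative assertion extends to all dimensions $n\ge2$.

\begin{corollary}\label{cor:alln}
For every $n\ge2$ and $\alpha>0$ there is a smooth family $\{\Omega_t:-1<t<1\}$ of pseudoconvex domains in $\C^n$, strongly pseudoconvex for $t\neq0$, such that for almost every $w\in\Omega_0$ the function $K_t(w)$ is not H\"older continuous of order $\alpha$ at $t=0$.
\end{corollary}

Behind these statements is a general principle: regularity in the parameter at an interior point is equivalent to regularity of a single kernel at the boundary. Let $H^s$ denote the $L^2$ Sobolev space of order $s$.

\begin{theorem}\label{th:equiv}
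Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary, $w\in\Omega$ and $0<\alpha\le1$. The following are equivalent.
\begin{enumerate}
\item For every smooth family $\{\Omega_t:0\le t<1\}$ of pseudoconvex domains with $\Omega_0=\Omega$, the estimate \eqref{eq:holder} holds for all $\beta<\alpha$.
\item $K_\Omega(\cdot,w)\in H^s(\Omega)$ for all $s<\alpha/2$.
\end{enumerate}
\end{theorem}

We are thus led to a classical property. Following Bell-Ligocka \cite{BellLigocka}, a smoothly bounded domain satisfies \emph{condition A} if $K_\Omega(\cdot,w)\in C^\infty(\overline\Omega)$ for all $w\in\Omega$, and \emph{condition R} if the Bergman projection preserves $C^\infty(\overline\Omega)$. Condition R implies condition A, because $K_\Omega(\cdot,w)$ is the projection of a function in $C_0^\infty(\Omega)$ (cf. \cite{Kerzman}). Barrett \cite{Barrett84} showed that condition A can fail on a smooth domain which is not pseudoconvex. Singular kernels are also known on the non-smooth models of the worm, where they can be computed (cf. \cite{Kiselman}, \cite{Barrett92}, \cite{KrantzPeloso}). For $\W$ itself, Barrett \cite{Barrett92} proved that the Bergman projection does not preserve $H^s$ for $s\ge\nu$, and Christ \cite{Christ} proved that condition R fails. These two theorems concern the projection as an operator. We know of no earlier example of a smoothly bounded pseudoconvex domain for which condition A was shown to fail.

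\begin{theorem}\label{th:worm}
For every $\mu>0$ there is a countable set $E\subset\C$ such that the following hold for all $w\in\W$ with $w_1\notin E$.
\begin{enumerate}
\item Let $m$ be the integer part of $\nu$. Then $\partial^mK_\W(\cdot,w)/\partial z_1^m$ is unbounded on $\W$. In particular, $\W$ does not satisfy condition A.
\item If $\nu<1$, then
$$
\int_\W|K_\W(\cdot,w)|^2|z_1|^{-2s}=\infty\qquad\text{for all } s>\nu,
$$
and $K_\W(\cdot,w)\notin L^p(\W)$ for all $p>2/(1-\nu)$.
\item If $\nu<1/2$, then $K_\W(\cdot,w)$ belongs to $H^s(\W)$ for all $s<\nu$ and for no $s>\nu$.
\end{enumerate}
\end{theorem}

Assertion (1) contains Christ's theorem for $\W$, and our proof does not use that theorem. Assertion (2) shows that the kernel of a smoothly bounded pseudoconvex domain can be unbounded while the pole stays fixed.

The dependence of the $L^2$-minimal solution of the $\db$-equation on a parameter was studied in \cite{DiederichOhsawa}, and Chen \cite{Chen} asked about its H\"older continuity for varying domains. The same obstruction appears there.

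\begin{corollary}\label{cor:dbar}
Suppose $\nu<1/2$. There are a $\db$-closed $(0,1)$-form $v$ with coefficients in $C_0^\infty(\W)$ and a point $w\in\W$ with the following properties. If $u_t$ is the $L^2(\W_t)$-minimal solution of $\db u=v$, then $u_0\notin L^p(\W)$ for $p>2/(1-\nu)$, and $u_t(w)-u_0(w)$ is not $O(|t|^\beta)$ for any $\beta>4\nu$.
\end{corollary}

Theorem \ref{th:equiv} is proved by cutting off and solving a $\db$-equation, as in \cite{Chen}, with a different weight. For Theorem \ref{th:worm} we average over rotations of $z_2$ and pass to a weighted Bergman space in the plane. This reduction and the limiting strip are due to Kiselman \cite{Kiselman} and Barrett \cite{Barrett92}. The idea of playing an a priori estimate against Barrett's scaling is Christ's \cite{Christ}, and the use of exponential weights between the zeros of a symbol goes back to Kondrat'ev \cite{Kondratev}. Our a priori estimate comes from a holomorphic multiplier whose real part is positive along both edges of the strip. A count of codimensions then shows that the poles with regular kernel lie in the zero set of a nonzero holomorphic function. The matching regularity for $s<\nu$ comes from an explicit case of the curvature formula for families of Bergman spaces (cf. \cite{Berndtsson}, \cite{Wang}).

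\section{Proof of Theorem \ref{th:equiv}}

In this section $\delta_\Omega(z)=d(z,\C^n\setminus\Omega)$ is regarded as a function on $\C^n$, and elements of $A^2(\Omega)$ are extended by zero. Norms and inner products are those of $L^2(\C^n)$. Expanding $\|f-K_\Omega(\cdot,w)\|^2\ge0$, we get
\begin{equation}\label{eq:extremal}
K_\Omega(w)\ge2\Re f(w)-\|f\|^2,\qquad f\in A^2(\Omega).
\end{equation}
If $w\in\Omega'\subset\Omega$, we may apply this on $\Omega'$ to the restriction of $K_\Omega(\cdot,w)$. Hence
\begin{equation}\label{eq:layer}
K_{\Omega'}(w)-K_\Omega(w)\ge\int_{\Omega\setminus\Omega'}|K_\Omega(\cdot,w)|^2.
\end{equation}

We use H\"ormander's theorem in the following form (cf. \cite{Blocki}). Let $\Phi$ be a smooth plurisubharmonic (psh) function on a pseudoconvex domain, and let $v$ be a $\db$-closed $(0,1)$-form with $i\bar v\wedge v\le\Theta\, i\partial\db\Phi$ for a locally bounded function $\Theta\ge0$. Then $\db u=v$ has a solution with $\int|u|^2e^{-\Phi}\le\int\Theta e^{-\Phi}$.

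\begin{lemma}\label{lm:approx}
Let $\Omega$ be a bounded pseudoconvex domain and $\delta=\delta_\Omega$. Suppose that there is a smooth psh function $\varrho$ on $\Omega$ with
\begin{equation}\label{eq:DF}
C_0^{-1}\delta^\eta\le-\varrho\le C_0\delta^\eta
\end{equation}
for some $C_0,\eta>0$. Let $\beta,\e>0$, and let $f\in L^2(\C^n)$ be holomorphic on $\{\delta>\e\}$. Then there exists $h\in A^2(\Omega)$ such that
$$
\int_{\C^n}|h-f|^2(1+\delta/\e)^\beta\le C\int_{\{\delta\le C\e\}}|f|^2,
$$
where $C$ depends only on $C_0,\eta,\beta$.
\end{lemma}

\begin{proof}
Set $\tau=-\varrho/\e^\eta$ and $\Phi=-\frac\beta\eta\log(1+\tau)$. Then $e^{-\Phi}$ is comparable to $(1+\delta/\e)^\beta$, and
$$
i\partial\db\Phi\ge\frac\beta\eta\,\frac{i\partial\tau\wedge\db\tau}{(1+\tau)^2}.
$$
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2C_0]$ and to $1$ on $[3C_0,\infty)$. The support of $\chi(\tau)$ lies in $\{\delta>\e\}$. H\"ormander's theorem gives a solution of $\db u=f\,\db\chi(\tau)$ with
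$$
\int_\Omega|u|^2e^{-\Phi}\le C\int_{\{\tau\le3C_0\}}|f|^2.
$$
Since $\{\tau\le3C_0\}\subset\{\delta\le C\e\}$, we may take $h=\chi(\tau)f-u$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\{\Omega_t\}$ be a smooth family of pseudoconvex domains over $(-1,1)$ or $[0,1)$. Set $\delta_t=\delta_{\Omega_t}$ and $\e_t=\sup|\delta_t-\delta_0|$. If $w\in\Omega_0$, $\beta>0$ and
$$
\int_{\Omega_0}|K_0(\cdot,w)|^2\delta_0^{-\beta}<\infty,
$$
then $K_t(w)-K_0(w)=O(\e_t^\beta)$ as $t\to0$.
\end{proposition}

\begin{proof}
By the Diederich-Forn\ae ss theorem \cite{DFexhaustion}, in the uniform version \cite[Lemma 6.3]{Chen}, there are $A,\eta,c>0$ such that $-(\delta_te^{-A|z|^2})^\eta$ is smooth and psh on $\{0<\delta_t<c\}$ for all small $t$. (For a family over $[0,1)$, apply this to $\{\Omega_{t^2}\}$.) Compose this function with a smooth nondecreasing convex function which is the identity near $0$ and is constant to the left of a small negative number. We see that \eqref{eq:DF} holds on $\Omega_t$ with constants independent of $t$.

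Write $\e=\e_t$, which we may assume positive. Set
$$
f_t=K_t(\cdot,w),\qquad d=\|f_t-f_0\|,\qquad \omega=(1+\delta_0/\e)^\beta.
$$
The weight $\omega$ is comparable to $(1+\delta_t/\e)^\beta$, and by hypothesis
\begin{equation}\label{eq:f0}
\int|f_0|^2\omega^{-1}\le C\e^\beta.
\end{equation}
In particular, the integral of $|f_0|^2$ over $\{\delta_0\le C\e\}$ is $O(\e^\beta)$, and that of $|f_t|^2$ is $O(\e^\beta+d^2)$. The function $f_0$ is holomorphic on $\{\delta_t>\e\}$, and $f_t$ is holomorphic on $\{\delta_0>\e\}$. Lemma \ref{lm:approx} yields $h_t\in A^2(\Omega_t)$ and $h_0\in A^2(\Omega_0)$ with
$$
\int|h_t-f_0|^2\omega\le C\e^\beta,\qquad \int|h_0-f_t|^2\omega\le C(\e^\beta+d^2).
$$
On a fixed ball about $w$ all these functions are holomorphic and $\omega\ge C^{-1}\e^{-\beta}$. By the mean value inequality, the Cauchy-Schwarz inequality and \eqref{eq:f0},
\begin{align}
|h_t(w)-f_0(w)|+|\langle h_t-f_0,f_0\rangle|+\|h_t-f_0\|^2&\le C\e^\beta,\label{eq:ht}\\
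|h_0(w)-f_t(w)|+|\langle h_0-f_t,f_0\rangle|&\le C(\e^\beta+\e^{\beta/2}d).\label{eq:h0}
\end{align}
From \eqref{eq:extremal} and \eqref{eq:ht} we obtain
$$
K_t(w)\ge2\Re h_t(w)-\|h_t\|^2\ge K_0(w)-C\e^\beta.
$$
Since $h_0(w)=\langle h_0,f_0\rangle$, \eqref{eq:h0} gives $|K_t(w)-\langle f_t,f_0\rangle|\le C(\e^\beta+\e^{\beta/2}d)$. Inserting this in $d^2=K_t(w)+K_0(w)-2\Re\langle f_t,f_0\rangle$, we get
$$
K_t(w)-K_0(w)\le C(\e^\beta+\e^{\beta/2}d)-d^2\le C'\e^\beta.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
For a holomorphic function $f$ on a smoothly bounded domain and $0<s<1/2$, it is well known (cf. \cite{BerndtssonCharpentier}) that
\begin{equation}\label{eq:sobolev}
f\in H^s(\Omega)\iff\int_\Omega|f|^2\delta_\Omega^{-2s}<\infty.
\end{equation}
In a smooth family $\e_t=O(|t|)$, so (2) implies (1) by Proposition \ref{prop:upper}.

Conversely, for small $c>0$ the domains $\Omega_t=\{\delta_\Omega>ct\}$, $0\le t<1$, form a smooth family, and they are pseudoconvex by Oka's lemma. By (1) and \eqref{eq:layer}, the integral of $|K_\Omega(\cdot,w)|^2$ over $\{\delta_\Omega\le\e\}$ is $O(\e^\beta)$ for every $\beta<\alpha$. Summing over dyadic layers and using \eqref{eq:sobolev}, we obtain (2).
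\end{proof}

\section{Reduction of the worm to a planar domain}

We have $\rho=|z_1|^2-2\Re(z_1e^{-i\theta})+\phi(\theta)$. Hence
\begin{equation}\label{eq:rho}
0<-\rho\le2\Re(z_1e^{-i\theta})\le2|z_1|\qquad\text{on }\W.
\end{equation}

\begin{lemma}\label{lm:family}
The domains $\W_t$, $-1<t<1$, form a smooth family of pseudoconvex domains. The boundary of\/ $\W_t$ is strongly pseudoconvex wherever $\phi(\theta)+t^2>0$.
\end{lemma}

\begin{proof}
By convexity, $\phi(\theta)\to\infty$ as $|\theta|\to\infty$, and $\phi'\ne0$ where $\phi>0$. Thus $\{\rho\le0\}$ is compact, and $d\rho=0$ only at points with $z_1=e^{i\theta}$ and $\phi(\theta)=0$, where $\rho=-1$. Write locally $2\log z_2=u=\theta+i\vartheta$. Then
$$
e^\vartheta(\rho+t^2)=|z_1e^{-iu/2}|^2-2\Re(z_1e^{-iu})+(\phi(\theta)+t^2)e^\vartheta.
$$
In the coordinates $(z_1e^{-iu/2},u)$, the complex Hessian of this defining function is diagonal, with entries $1$ and $(\phi''+\phi+t^2)e^\vartheta/4$.
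\end{proof}

By \eqref{eq:rho}, $z_1$ has a holomorphic logarithm $\zeta=x+iy$ on $\W$ with $|y-\theta|<\pi/2$. The map $z\mapsto(\zeta,z_2)$ identifies $\W$ with $\{(\zeta,z_2):\theta\in I(\zeta)\}$, where
$$
I(\zeta)=\{\theta:\ |y-\theta|<\pi/2,\ \ e^x+e^{-x}\phi(\theta)<2\cos(y-\theta)\}.
$$
By convexity, $I(\zeta)$ is an interval. So the fibers of $\zeta$ over the planar domain $D=\zeta(\W)$ are annuli. Their area is
$$
\lambda(\zeta)=\pi\int_{I(\zeta)}e^\theta\,d\theta,
$$
and $\lambda=0$ outside $D$. Set
$$
b=\mu+\frac\pi2,\qquad S=\{|y|<b\},\qquad
\lambda_\infty(y)=\pi\int_{|\theta|\le\mu,\ |y-\theta|<\pi/2}e^\theta\,d\theta.
$$
The function $\lambda_\infty$ is continuous, and it is positive exactly on $(-b,b)$.

\begin{lemma}\label{lm:planar}
\begin{enumerate}
\item $D\subset\{x<1,\ |y|<B\}$ for some $B>b+1$. The function $\lambda$ is bounded, and it has a positive lower bound on each compact subset of $D$.
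\item $D$ contains the negative real axis. If $x+iy\in D$, then $D$ contains the segment from $x$ to $x+iy$.
\item $\lambda(x+iy)\to\lambda_\infty(y)$ uniformly in $y$ as $x\to-\infty$. For every $\e>0$ there is $x_\e$ such that $D\cap\{x<x_\e\}\subset\{|y|<b+\e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\W$ is open, $|z_1|<2$ and $\theta$ is bounded on $\W$. For (2), note that $0\in I(x)$ for $x<0$, and that $\theta\in I(x+iy)$ implies $\tau\theta\in I(x+i\tau y)$ for $0\le\tau\le1$. Finally, given $\e>0$, we have for all sufficiently negative $x$
$$
\{|\theta|\le\mu,\ |y-\theta|\le\pi/2-\e\}\subset I(x+iy)\subset\{|\theta|<\mu+\e,\ |y-\theta|<\pi/2\}.
$$
This gives (3).
\end{proof}

For $s\in\R$, let $L^2_s$ be the Hilbert space of functions on $D$ with norm
$$
\|g\|_s^2=\int_D|g|^2e^{-2sx}\lambda=\int_\W\left|\frac{g(\zeta)}{z_1}\right|^2|z_1|^{-2s}.
$$
For $s>0$ we have $L_s^2\subset L_0^2$, and the pairing $\int_Df\bar g\lambda$ identifies $L^2_{-s}$ with the dual of $L_s^2$. Let $P$ be the orthogonal projection of $L_0^2$ onto $L_0^2\cap{\mathcal O}(D)$, and let $k_D$ be the reproducing kernel of this subspace.

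A holomorphic function on $\W$ which is invariant under rotations of $z_2$ is constant on the fibers of $\zeta$. Thus $F\mapsto F(\zeta)/z_1$ is an isometry of $L_0^2\cap{\mathcal O}(D)$ onto the invariant subspace of $A^2(\W)$. Since averaging is the orthogonal projection onto that subspace,
\begin{equation}\label{eq:average}
\frac1{2\pi}\int_0^{2\pi}K_\W\big((z_1,e^{i\tau}z_2),w\big)\,d\tau=\frac{k_D(\zeta(z),\zeta(w))}{z_1\bar w_1}.
\end{equation}

\section{An a priori estimate for the weighted Bergman projection}\label{sec:apriori}

\begin{lemma}\label{lm:orth}
Let $s>0$. If $g$ and $Pg$ both belong to $L_s^2$, then
$$
\int_D(Pg)\,\bar h\,\lambda=\int_Dg\,\bar h\,\lambda\qquad\text{for all }h\in L^2_{-s}\cap{\mathcal O}(D).
$$
\end{lemma}

\begin{proof}
Set $h_\e=h\exp(-\e e^{-\zeta/B})$. Since $\Re e^{-\zeta/B}\ge e^{-x/B}\cos1$ on $D$, we have $|h_\e|\le|h|$ and $h_\e\in L_0^2$. The identity holds for $h_\e$, and dominated convergence applies as $\e\to0$.
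\end{proof}

For an entire function $h$ we define
$$
\Lambda h(x)=\int_{-b}^bh(x+2iy)\lambda_\infty(y)\,dy.
$$
The function $\lambda_\infty$ is the convolution of $\pi e^\theta{\bf 1}_{[-\mu,\mu]}$ with ${\bf 1}_{[-\pi/2,\pi/2]}$. Hence $\Lambda(e^{-\xi\zeta})=L(\xi)e^{-\xi x}$, where
\begin{equation}\label{eq:symbol}
L(\xi)=\int e^{-2i\xi y}\lambda_\infty(y)\,dy=2\pi\,\frac{\sin\pi\xi}{\xi}\cdot\frac{\sinh((1-2i\xi)\mu)}{1-2i\xi}.
\end{equation}
The zeros of $L$ are the points $l$ and $l\nu-i/2$ with $l\in\Z\setminus\{0\}$. In every vertical strip, $|L(\xi)|\to\infty$ as $|\Im\xi|\to\infty$.

For a sequence of real numbers $a_j$, we write $D_j=D-a_j$ and $\lambda_j=\lambda(\cdot+a_j)$.

\begin{lemma}\label{lm:limit}
Let $\omega$ be a real Lipschitz function on $\R$ and let $a_j\to-\infty$. Suppose that $F_j\in{\mathcal O}(D_j)$ and
$$
\sup_j\int|F_j|^2e^{-2\omega(x)}\lambda_j<\infty.
$$
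Then a subsequence converges locally uniformly on $S$ to a function $G$ with $|G(x)|\le Ce^{\omega(x)}$ on $\R$. Along this subsequence,
$$
\int F_j\,\bar h\,\lambda_j\longrightarrow\int_\R G(x)\,\overline{\Lambda h(x)}\,dx
$$
whenever $h$ is entire and, for some $\e>0$, $h=O(e^{-\omega(x)-\e|x|})$ on every horizontal strip.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:planar}, each compact subset of $S$ lies in $D_j$ for large $j$, and $\lambda_j$ is uniformly positive on it. So a subsequence converges to some $G\in{\mathcal O}(S)$. Fatou's lemma and the mean value inequality give $G=O(e^{\omega(x)})$ on every strip $|y|\le b'<b$.

The functions $F_je^{-\omega}\sqrt{\lambda_j}$ are bounded in $L^2(\C)$. They converge almost everywhere, hence weakly, to $Ge^{-\omega}\sqrt{\lambda_\infty}$, which is understood to vanish outside $S$. The functions $he^\omega\sqrt{\lambda_j}$ converge in $L^2(\C)$ by dominated convergence. Thus
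$$
\int F_j\,\bar h\,\lambda_j\longrightarrow\int_{-b}^b\lambda_\infty(y)\int_\R G(x+iy)\,\overline{h(x+iy)}\,dx\,dy.
$$
For fixed $y$, the inner integral is that of the holomorphic function $G(\zeta)\overline{h(\bar\zeta+2iy)}$ over the line $\Im\zeta=y$. Moving this line to the real axis, we get $\int_\R G(x)\overline{h(x+2iy)}\,dx$. Fubini's theorem finishes the proof.
\end{proof}

We call $s>0$ \emph{admissible} if $s\notin\Z\cup\nu\Z$ and $\cos2bs\neq0$. This excludes only a discrete set.

\begin{proposition}\label{prop:apriori}
For every admissible $s$ there is a constant $C$ such that
$$
\|Pg\|_s\le C\|g\|_s
$$
whenever $g$ and $Pg$ both belong to $L_s^2$.
\end{proposition}

\begin{proof}
We begin with two auxiliary constructions. Let $0<\kappa<\min\{s,1\}$ be small, and set
$$
\Psi(\zeta)=\pm\frac{e^{-2s\zeta}}{\cosh2\kappa\zeta},\qquad\Gamma=\big\{\big||y|-b\big|\le\kappa\big\},
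$$
where the sign is that of $\cos2bs$. For $|y|\le B$ we have $\cosh2\kappa\zeta=(1+O(\kappa))\cosh2\kappa x$. We fix $\kappa$ so small that $\Psi$ is holomorphic for $|y|\le B$ and, with some $c>0$,
\begin{equation}\label{eq:Psi}
|\Psi|\le Ce^{-2sx-2\kappa|x|}\ \ \text{for }|y|\le B,\qquad
\Re\Psi\ge c\,e^{-2sx-2\kappa|x|}\ \ \text{on }\Gamma.
\end{equation}
We also require that $L$ have no zeros in $|\Re\xi-s|\le\kappa$. Then $1/L$ is bounded there. For $a\in\R$ define the entire function
$$
h_a(\zeta)=\frac1i\int_{s-i\infty}^{s+i\infty}\frac{e^{\xi^2-\xi(\zeta-a)}}{L(\xi)}\,d\xi.
$$
Moving the contour to $\Re\xi=s\pm\kappa$, we see that $h_a=O(e^{-sx-\kappa|x|})$ on every horizontal strip. Moreover,
\begin{equation}\label{eq:gauss}
\Lambda h_a(x)=\sqrt\pi\,e^{-(x-a)^2/4}.
\end{equation}

Suppose that the proposition is false. Then there are $g_j$ with $\|Pg_j\|_s=1$ and $\|g_j\|_s\le1/j$. Put
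$$
Q_\kappa(f,a)=\int_D|f|^2e^{-2sx-\kappa|x-a|}\lambda.
$$
Since $x<1$ on $D$, the integrals of $Q_\kappa(f,a)$ and $Q_{2\kappa}(f,a)$ over $a\in(-\infty,0]$ are both comparable to $\|f\|_s^2$. Hence there are $a_j\le0$ such that
$$
Q_\kappa(Pg_j,a_j)+j^2Q_\kappa(g_j,a_j)\le C\,Q_{2\kappa}(Pg_j,a_j).
$$
Set $F_j=c_j(Pg_j)(\cdot+a_j)$ and $\tilde g_j=c_jg_j(\cdot+a_j)$, with $c_j>0$ chosen so that
$$
\sigma_j=|F_j|^2e^{-2sx-2\kappa|x|}\lambda_j\,dx\,dy
$$
is a probability measure. With $\omega(x)=sx+\kappa|x|/2$ we then have
\begin{equation}\label{eq:bounds}
\int|F_j|^2e^{-2\omega}\lambda_j\le C,\qquad\int|\tilde g_j|^2e^{-2\omega}\lambda_j\le C/j^2.
\end{equation}
The first bound gives
\begin{equation}\label{eq:tight}
\sigma_j(\{|x|>T\})\le Ce^{-\kappa T},\qquad T>0.
\end{equation}

Assume that a subsequence of $a_j$ is bounded. Along it, $e^{-2\omega}$ has a uniform positive lower bound on $D_j$. Since $P$ is a contraction on $L_0^2$, we get $\int|F_j|^2\lambda_j\le\int|\tilde g_j|^2\lambda_j\to0$. Then $\sigma_j(\{|x|\le T\})\to0$ for every $T$, which contradicts \eqref{eq:tight}. Therefore $a_j\to-\infty$.

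By Lemma \ref{lm:orth} and \eqref{eq:bounds}, every $h\in{\mathcal O}(D_j)$ with $\int|h|^2e^{2\omega}\lambda_j<\infty$ satisfies
\begin{equation}\label{eq:small}
\left|\int F_j\,\bar h\,\lambda_j\right|\le\frac Cj\left(\int|h|^2e^{2\omega}\lambda_j\right)^{1/2}.
\end{equation}
Pass to a subsequence with limit $G$ as in Lemma \ref{lm:limit}. Taking $h=h_a$ in \eqref{eq:small} and using \eqref{eq:gauss}, we find
$$
\int_\R G(x)e^{-x^2/4}e^{ax/2}\,dx=0,\qquad a\in\R.
$$
The left side is entire in $a$, so the Fourier transform of $G(x)e^{-x^2/4}$ vanishes. Thus $G=0$.

It follows that $\sigma_j(\{|x|\le T,\ |y|\le b-\kappa\})\to0$ for every $T$. By Lemma \ref{lm:planar}(3), $D_j$ does not meet $\{|x|\le T,\ |y|\ge b+\kappa\}$ for large $j$. Together with \eqref{eq:tight}, this gives $\sigma_j(\Gamma)\to1$. Hence \eqref{eq:Psi} implies
$$
\liminf_{j\to\infty}\ \Re\int|F_j|^2\,\overline\Psi\,\lambda_j\ge c>0.
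$$
On the other hand, $h=\Psi F_j$ satisfies $|h|^2e^{2\omega}\le C|F_j|^2e^{-2\omega}$. By \eqref{eq:bounds} and \eqref{eq:small}, the same integral tends to $0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:worm}}

The first two propositions of this section give irregularity above the exponent $\nu$. The third gives regularity below it.

\begin{proposition}\label{prop:codim}
Let $s>\nu$ be admissible, and let $m$ be its integer part. Then
$$
X_s=\{g\in L_s^2:Pg\in L_s^2\}
$$
is a closed subspace of $L_s^2$ of codimension at least $m+1$.
\end{proposition}

\begin{proof}
If $g_j\in X_s$ and $g_j\to g$ in $L_s^2$, then $Pg_j\to Pg$ in $L_0^2$, and $Pg_j$ is bounded in $L_s^2$ by Proposition \ref{prop:apriori}. Fatou's lemma shows that $X_s$ is closed.

Suppose that its codimension is at most $m$. Let $\chi\ge0$ be a smooth radial function with compact support in the unit disc and integral $1$. For each large integer $j$ there is a unit vector $(c_{j,0},\dots,c_{j,m})\in\C^{m+1}$ such that
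$$
g_j=\lambda^{-1}\sum_{l=0}^mc_{j,l}\,\chi(\cdot+j+l)\in X_s.
$$
Take $a_j=-j$ and $F_j=(Pg_j)(\cdot+a_j)$. The functions $g_j(\cdot+a_j)$ are uniformly bounded and supported in a fixed compact subset of $S$. From $\|Pg_j\|_0\le\|g_j\|_0$ and Proposition \ref{prop:apriori} we get
$$
\int|F_j|^2(1+e^{-2sx})\lambda_j\le C.
$$
Apply Lemma \ref{lm:limit} with $\omega(x)=\min\{0,sx\}$. We may assume that $F_j\to G$ and $c_{j,l}\to c_l$, where $\sum|c_l|^2=1$.

Let $0<\Re\xi<s$. The function $h=e^{-\xi\zeta}$ is allowed in both Lemma \ref{lm:orth} and Lemma \ref{lm:limit}. The former gives $\int F_j\bar h\lambda_j=\sum_lc_{j,l}\overline{e^{l\xi}}$. Passing to the limit and conjugating, we obtain
$$
\sum_{l=0}^m\bar c_l\,e^{l\xi}=L(\xi)\int_\R\overline{G(x)}\,e^{-\xi x}\,dx.
$$
Now $L$ vanishes at $1,\dots,m$ and at $\nu-i/2$. So the nonzero polynomial $\sum\bar c_lZ^l$, of degree at most $m$, has the $m+1$ distinct roots $e,\dots,e^m,e^{\nu-i/2}$. This is impossible.
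\end{proof}

\begin{proposition}\label{prop:discrete}
Let $s$ and $m$ be as above. The set
$$
E_s=\big\{\zeta'\in D:\ k_D(\cdot,\zeta')\in L_s^2+\operatorname{span}\{e^\zeta,\dots,e^{m\zeta}\}\big\}
$$
has no accumulation point in $D$. $($For $m=0$ the span is $\{0\}$.$)$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:codim}, there are linearly independent $G_0,\dots,G_m\in L^2_{-s}$ which annihilate $X_s$. For $\psi\in C_0^\infty(D)$ we have $P(\lambda^{-1}\partial\psi/\partial\zeta)=0$, so $\lambda^{-1}\partial\psi/\partial\zeta\in X_s$. Thus $\int G_l\,\partial\bar\psi/\partial\bar\zeta=0$, which means that each $G_l$ is holomorphic. Write ${\bf G}=(G_0,\dots,G_m)$.

Let $\zeta_0,\dots,\zeta_m\in E_s$. Some nontrivial combination $\sum c_lk_D(\cdot,\zeta_l)$ belongs to $L_s^2$. It equals $Pg$ for $g=\lambda^{-1}\sum c_l\chi_l$, where $\chi_l\in C_0^\infty(D)$ is real, radial about $\zeta_l$ and of integral $1$. Hence $g\in X_s$, and
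$$
0=\int_D{\bf G}\,\bar g\,\lambda=\sum_{l=0}^m\bar c_l\,{\bf G}(\zeta_l).
$$
So the vectors ${\bf G}(\zeta')$, $\zeta'\in E_s$, do not span $\C^{m+1}$. In other words, a nontrivial combination of $G_0,\dots,G_m$ vanishes on $E_s$. It is a nonzero holomorphic function on the connected set $D$.
\end{proof}

We recall the facts on the $\db$-Neumann operator $\Box^{-1}$ on $(0,1)$-forms that are needed next (cf. \cite{Kohn}, \cite{Straube}). On a smoothly bounded pseudoconvex domain, its $L^2$ norm is bounded in terms of the diameter, and the Bergman projection is $I-\db^*\Box^{-1}\db$. If the data are smooth on the closure, then the solution is smooth up to the boundary near every strongly pseudoconvex point.

\begin{proposition}\label{prop:regular}
If $0<s<\min\{\nu,1/2\}$, then for every $w\in\W$,
$$
\int_\W|K_\W(\cdot,w)|^2|\rho|^{-2s}<\infty.
$$
\end{proposition}

\begin{proof}
The fiber of $\W_t$ over $z_2$ is the disc with center $e^{i\theta}$ and radius $R=(1-t^2-\phi(\theta))^{1/2}$. Choose $\e>0$ and $R_0>0$ such that $R\ge R_0$ for $|t|\le\e$ and $|\theta|\le\mu+3\e$, and
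\begin{equation}\label{eq:gap}
\frac s{R_0}<\nu':=\frac\pi{2(\mu+3\e)}.
\end{equation}
We work with $0<t\le\e$. All constants will be independent of $t$.

\emph{Step 1. A lower bound for the adjoint operator.} Write $z_2=e^{(\theta+i\vartheta)/2}$ with $\vartheta\in\R/4\pi\Z$. Let ${\mathcal S}$ be the space of smooth functions on $\overline{\W_t}\cap\{|\theta|\le\mu+3\e\}$ which are holomorphic in $z_1$. In this proof, norms and inner products refer to the product of area measure in $z_1$ with $d\theta\,d\vartheta$. The functions
$$
e_k=\sqrt{k/\pi}\,R^{-k}(z_1-e^{i\theta})^{k-1},\qquad k\ge1,
$$
form an orthonormal basis of the Bergman space of each disc. The elements of ${\mathcal S}$ are the series $\sum V_k(\theta,\vartheta)e_k$ whose coefficients decrease rapidly in $k$, together with all their derivatives. The fiberwise Bergman projection $\Pi$ maps smooth functions into ${\mathcal S}$.

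Define $Ne_k=ke_k$ and $Je_k=\sqrt{k(k-1)}\,e_{k-1}$. Then
$$
[J,N]=J,\qquad[J,J^*]=2N,
$$
and $|\langle JV,V\rangle|\le\langle NV,V\rangle$ on each fiber. Let $\D=\bar z_2\,\partial/\partial\bar z_2$. Differentiating $e_k$ at fixed $z_1$, we find that $\D$ acts on the coefficient sequences by
$$
\D=\partial_\theta+i\partial_\vartheta+A,\qquad A=pN+qJ,\qquad p=-\frac{R'}R,\quad q=-\frac{ie^{i\theta}}R.
$$
Its formal adjoint on ${\mathcal S}$ is $\D^*=-\nabla+M$, where
$$
\nabla=\partial_\theta+\tfrac12(A-A^*),\qquad M=i\partial_\vartheta+\tfrac12(A+A^*).
$$
Let $V\in{\mathcal S}$ vanish near $|\theta|=\mu+3\e$. Since $\nabla$ is skew-symmetric and $M$ is symmetric,
$$
\|\D^*V\|^2=\|\nabla V\|^2+\|MV\|^2+\langle[\nabla,M]V,V\rangle.
$$
Here
\begin{align*}
[\nabla,M]&=\tfrac12(A+A^*)'+\tfrac12[A,A^*]\\
&=(p'+|q|^2)N+\tfrac12(q'+pq)J+\tfrac12\overline{(q'+pq)}J^*.
\end{align*}
We have $p'=\phi''/(2R^2)+2p^2$, $|q|=1/R$, and
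$$
|q'+pq|=R^{-1}\sqrt{1+4p^2}\le\tfrac12(R^{-2}+1+4p^2).
$$
Therefore
$$
[\nabla,M]\ge\frac{\phi''+1-R^2}{2R^2}\,N\ge\frac\phi2\,N.
$$
On the slice where $\theta$ is fixed, $\big|\partial_\theta\|V(\theta)\|\big|\le\|\nabla V(\theta)\|$ for almost every $\theta$, because $A-A^*$ is skew-symmetric. Wirtinger's inequality then gives $\|\nabla V\|\ge\nu'\|V\|$. Thus
\begin{equation}\label{eq:coercive}
\|\D^*V\|^2\ge\nu'^2\|V\|^2+\tfrac12\|\phi^{1/2}N^{1/2}V\|^2.
\end{equation}

\emph{Step 2. An equation for the kernel.} Fix a real function $g\in C_0^\infty(\W)$ which is radial about $w$, is supported in a small ball, and has integral $1$. For small $t>0$,
$$
f:=K_{\W_t}(\cdot,w)=g+\db^*\alpha,\qquad\alpha=\alpha_1d\bar z_1+\alpha_2d\bar z_2=-\Box^{-1}\db g.
$$
Both $f$ and $\alpha$ are smooth on $\overline{\W_t}$, and $\alpha$ is bounded in $L^2$. Let $h\in{\mathcal S}$ vanish near $|\theta|=\mu+3\e$. Pair the equation with $h/z_2$ in $L^2(\W_t)$. As the area element in $z_2$ is $\frac14|z_2|^2d\theta\,d\vartheta$, we get
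$$
\langle z_2(f-g),h\rangle=\langle\alpha_2,\D h\rangle.
$$
Set $v=\Pi\alpha_2$ and $\gamma=\Pi(z_2g)$. Since $\D(z_2f)=0$,
\begin{equation}\label{eq:v}
\D^*v=z_2f-\gamma,\qquad\D\D^*v=-\D\gamma,\qquad\|v\|\le C.
\end{equation}
Also $\|N\gamma\|+\|N\D\gamma\|\le C$, since $g$ is fixed and the discs vary smoothly up to $t=0$.

\emph{Step 3. A weighted estimate.} Let $0\le r\le1/2$. We have $N^{\pm r}\D^*N^{\mp r}=\D^*+T_\pm$, where
$$
T_\pm e_k=\bar q\sqrt{k(k+1)}\big((1+1/k)^{\pm r}-1\big)e_{k+1}=\bar q\,(\pm r+O(1/k))\,e_{k+1}.
$$
Let $\chi(\theta)$ be a real cut-off function supported in $|\theta|<\mu+3\e$, and set $V=\chi N^rv$. Then
\begin{align}
\chi N^r\D^*v&=\D^*V+\chi'N^rv+T_+V,\label{eq:commute}\\
\D^*(\chi^2N^{2r}v)&=\chi N^r\big(\D^*V-\chi'N^rv+T_-V\big).\nonumber
\end{align}
Pairing the second equation in \eqref{eq:v} with $\chi^2N^{2r}v$ and taking real parts, we obtain
$$
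\big\|\D^*V+\tfrac12(T_++T_-)V\big\|^2-\big\|\chi'N^rv+\tfrac12(T_+-T_-)V\big\|^2=-\Re\langle\chi N^r\D\gamma,V\rangle.
$$
Since $\|N^{-1}V\|\le C$, it follows that
\begin{equation}\label{eq:agmon}
\|\D^*V\|\le\frac r{R_0}\|V\|+\|\chi'N^rv\|+C\big(1+\|V\|^{1/2}\big).
\end{equation}

First take $r=0$ and $\chi=1$ on $|\theta|\le\mu+2\e$. By \eqref{eq:agmon} and \eqref{eq:coercive}, $N^{1/2}v$ is bounded in $L^2$ over the region $\mu+\e\le|\theta|\le\mu+2\e$. Next take $r=s$, with $\chi=1$ on $|\theta|\le\mu+\e$ and $\chi=0$ for $|\theta|\ge\mu+2\e$. Now $\|\chi'N^sv\|\le C$. Hence \eqref{eq:gap}, \eqref{eq:coercive} and \eqref{eq:agmon} give $\|V\|+\|\D^*V\|\le C$. By \eqref{eq:commute} and \eqref{eq:v},
$$
\|\chi N^s(z_2f)\|\le C.
$$

On each disc, the $e_k$ remain orthogonal for the weight $(-\rho-t^2)^{-2s}=(R^2-|z_1-e^{i\theta}|^2)^{-2s}$. Their squared norms are
$$
R^{-4s}k\int_0^1\tau^{k-1}(1-\tau)^{-2s}d\tau\le Ck^{2s}.
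$$
Consequently
$$
\int_{\W_t\cap\{|\theta|\le\mu+\e\}}|K_{\W_t}(\cdot,w)|^2(-\rho-t^2)^{-2s}\le C.
$$
As $t\to0$, the domains $\W_t$ increase to $\W$, so their kernels converge to $K_\W$ by Ramadanov's theorem \cite{Ramadanov}. Fatou's lemma gives the assertion over $\{|\theta|\le\mu+\e\}$. On the rest of $\W$ the function $K_\W(\cdot,w)$ is bounded, by Lemma \ref{lm:family} and local regularity at strongly pseudoconvex points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:worm}]
Let $m$ be the integer part of $\nu$. Choose admissible numbers $s_j\in(\nu,m+1)$ decreasing to $\nu$, and set
$$
E=\bigcup_j\{e^\zeta:\zeta\in E_{s_j}\}.
$$
This set is countable by Proposition \ref{prop:discrete}. Let $w\in\W$ with $w_1\notin E$, and write $F=k_D(\cdot,\zeta(w))$.

(1) Suppose that $\partial^mK_\W(\cdot,w)/\partial z_1^m$ is bounded. On functions of $\zeta$, the operator $\partial/\partial z_1$ acts as $Y=e^{-\zeta}d/d\zeta$. By \eqref{eq:average}, $Y^m(e^{-\zeta}F)$ is bounded on $D$. If $h\in{\mathcal O}(D)$ and $Yh=O(e^{lx})$ with $l\ge0$, then $h'=O(e^{(l+1)x})$. Integrating along the real axis and along vertical segments (Lemma \ref{lm:planar}(2)), we get $h={\rm const}+O(e^{(l+1)x})$. Applying this $m$ times, and subtracting a polynomial in $e^\zeta$ each time, we find
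$$
F=c_1e^\zeta+\dots+c_me^{m\zeta}+O(e^{(m+1)x}).
$$
The remainder belongs to $L^2_{s_1}$. So $\zeta(w)\in E_{s_1}$, contrary to the choice of $w$.

(2) Here $m=0$. If the integral were finite for some $s>\nu$, then \eqref{eq:average} would give $F\in L_s^2$, and $\zeta(w)$ would lie in $E_{s_j}$ for large $j$. So it is infinite. If $p>2/(1-\nu)$, choose $\nu<s<1-2/p$. Then $|z_1|^{-2s}\in L^{p/(p-2)}(\W)$, and H\"older's inequality shows that $K_\W(\cdot,w)\notin L^p(\W)$.

(3) Since $|\rho|$ is comparable to $\delta_\W$, this follows from \eqref{eq:sobolev}, Proposition \ref{prop:regular}, assertion (2) and \eqref{eq:rho}.
\end{proof}

\section{Proof of Theorem \ref{th:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the family $\{\W_t\}$ we have $\e_t=O(t^2)$. By Propositions \ref{prop:regular} and \ref{prop:upper}, $K_t(w)-K_0(w)=O(|t|^{4s})$ for every $0<s<\nu$. This is (1).

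Let $E$ be as in Theorem \ref{th:worm}. By \eqref{eq:rho}, $\W_t$ does not meet $\{|z_1|\le t^2/2\}$. Hence \eqref{eq:layer} gives
$$
\int_{\W\cap\{|z_1|\le t^2/2\}}|K_0(\cdot,w)|^2\le K_t(w)-K_0(w).
$$
If \eqref{eq:holder} holds, a dyadic summation shows that $\int_\W|K_0(\cdot,w)|^2|z_1|^{-2s}<\infty$ for all $s<\beta/4$. When $w_1\notin E$, Theorem \ref{th:worm}(2) forces $\beta\le4\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alln}]
Choose $\mu$ with $4\nu<\min\{\alpha,1\}$. The case $n=2$ is Theorem \ref{th:main}. For $n\ge3$, write $z'=(z_3,\dots,z_n)$ and set
$$
\Omega_t=\{\rho+|z'|^2<-t^2\}.
$$
Since $e^\vartheta|z'|^2=|z'e^{-iu/2}|^2$, the proof of Lemma \ref{lm:family} applies to this family.

The holomorphic functions on $\Omega_0$ which are invariant under rotations of $z_2$ and of $z'$ are those of the form $F(\zeta)e^{-n\zeta/2}$ with $F\in{\mathcal O}(D)$. Up to a constant factor, the squared norm of such a function is $\int_D|F|^2\lambda$, where now
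$$
\lambda(\zeta)=\int_{I(\zeta)}\big(2\cos(y-\theta)-e^x-e^{-x}\phi(\theta)\big)^{n-2}e^\theta\,d\theta.
$$
Lemma \ref{lm:planar} holds with $\lambda_\infty$ equal to the convolution of $e^\theta{\bf 1}_{[-\mu,\mu]}$ and $(2\cos y)^{n-2}{\bf 1}_{[-\pi/2,\pi/2]}$. In \eqref{eq:symbol}, the factor $\sin\pi\xi/\xi$ is replaced by a constant multiple of
$$
\int_{-\pi/2}^{\pi/2}(2\cos y)^{n-2}e^{-2i\xi y}\,dy=\frac{\pi\,(n-2)!}{\Gamma(n/2+\xi)\,\Gamma(n/2-\xi)}.
$$
This has no zeros for $|\Re\xi|<1$, and it grows exponentially there as $|\Im\xi|\to\infty$. The other factor is unchanged.

Fix an admissible $s$ with $\nu<s<\min\{\alpha/4,1\}$. The proofs of Propositions \ref{prop:apriori}, \ref{prop:codim} and \ref{prop:discrete} apply word for word, with $m=0$. Hence
$$
\int_{\Omega_0}|K_0(\cdot,w)|^2|z_1|^{-2s}=\infty
$$
unless $w_1$ belongs to a countable set. Since $\Omega_t$ does not meet $\{|z_1|\le t^2/2\}$, we conclude as in the preceding proof.
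\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dbar}]
Take $w\in\W$ with $w_1\notin E$. Let $g$ be as in Step 2 of the proof of Proposition \ref{prop:regular}, and set $v=\db g$. Then $u_t=g-K_t(\cdot,w)$ for small $t$, and Theorems \ref{th:worm} and \ref{th:main} apply.
\end{proof}

\begin{remark}
We do not decide the endpoint cases $\beta=4\nu$ and $s=\nu$. They may depend on how fast $\phi$ vanishes at $\pm\mu$.
\end{remark}

For $\nu<1/2$, Theorems \ref{th:equiv} and \ref{th:worm} show that the critical exponent for deformations of $\W$ over $[0,1)$ is $2\nu$. Pseudoconvexity for both signs of $t$ is a stronger requirement, and this is why $t^2$ occurs in $\W_t$. Two questions remain.

\begin{problem}
Suppose that $K_0(\cdot,w)\in H^s(\Omega_0)$ with $s<1/4$. Is the exponent $2s$ given by Proposition \ref{prop:upper} optimal in general for smooth pseudoconvex families over $(-1,1)$?
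\end{problem}

\begin{problem}
Can $K_t(w)$ be nowhere differentiable in $t$ for a smooth family of pseudoconvex domains?
\end{problem}

\end{document}
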